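\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Bounded embeddings of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulek proved that a connected plane graph whose vertices are assigned to vertical strips can be isotoped into these strips if and only if certain intersection numbers vanish. He asked about the radial and cyclic settings, higher genus, and higher dimensions. We treat all four.

The criterion holds, modulo two and without connectivity, on the plane, both cylinders, the M\"obius band, the torus and the Klein bottle. For cellular graphs with $c$ strips on any closed surface, the same numbers determine how many saddles a height function needs up to the factor $\lceil c/2\rceil$, which is optimal. For every fixed height function with a saddle, the exact problem is NP-hard. In $\R^d$, $d\ge3$, the criterion is valid for all $k$-complexes exactly when $d\ge 2k+2$. It remains valid for $d=2k+1\ge5$ in the absence of torsion.
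\end{abstract}

\section{Introduction}

Many variants of planarity prescribe a region for each vertex. When the regions are parallel strips, one speaks of strip planarity~\cite{ADDF} or of $x$-bounded embeddings. Fulek~\cite[Theorem~1.2]{F} showed that algebraic intersection numbers decide whether a connected plane graph is isotopic to an $x$-bounded one. He asked whether this extends to the radial and cyclic settings and to surfaces of higher genus, and what the analogue in higher dimensions is.

Related work has mostly produced algorithms and Hanani--Tutte theorems. The cyclic case with a fixed embedding is tested by a perfect matching in~\cite{Fc}, where an extension of the characterization is anticipated. There are polynomial algorithms when the regions are discs joined by pipes~\cite{Fe,AFT} or spheres with holes~\cite{FT}. Hanani--Tutte theorems are known for radial level drawings~\cite{FPS} and for approximating maps of graphs~\cite{FK}; the latter paper also discusses the cylinder and the torus. These theorems reduce embeddability to a global linear system. They do not provide an obstruction made of two paths.

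A \emph{height function} on a surface is a Morse function $p$ with values in $\R$ or in a circle. The preimages of a discrete set of regular values are the \emph{walls}, and the preimages of the intervals between these values are the \emph{strips}. Unless stated otherwise, the values are the half-integers, and strip $i$ is given by $|p-i|<1/2$. Let $G$ be an embedded graph in which each vertex $v$ has a \emph{label} $\gamma(v)$ naming a strip. After subdividing edges, we assume that adjacent vertices have equal or consecutive labels. An edge is \emph{flat} if its two labels are equal.

The embedding is \emph{$p$-bounded} if every vertex lies in its strip, flat edges avoid the walls, and every other edge meets the walls in one point. For $p=x$ in the plane this is equivalent to the notion in~\cite{F}, by Lemma~1.1 there. All isotopies are ambient.

\subsection{Results}

A \emph{chain} is a finite set of edges, with boundary $\partial$ taken modulo two. We write $\gamma(P)$ for the set of labels occurring on $P$. A pair of chains $(P,Q)$ is \emph{admissible} if
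\[
\gamma(\partial P)<\gamma(Q)\qquad\text{and}\qquad \gamma(P)<\gamma(\partial Q),
\]
where every element on the left is compared with every element on the right. Thus $P$ and $Q$ play the roles of the caps and cups of~\cite{F}. An admissible pair is \emph{crossing} if its intersection number $P\cdot Q\in\Z_2$ equals $1$. By bilinearity, if there is a crossing pair, then there is one consisting of paths or cycles.

Let $F$ be $\R$ or $\R/\Z$, and consider $\R\times F$ with the height function $x$. Its \emph{left} and \emph{right end} are given by $x\to-\infty$ and $x\to+\infty$. A vertex $v$ is \emph{trapped} if a cycle $C$ with $\gamma(C)>\gamma(v)$ separates it from the left end, or a cycle $C$ with $\gamma(C)<\gamma(v)$ separates it from the right end.

We allow two kinds of instances in $\R\times F$. A finite graph gives the planar or the \emph{radial} problem. A \emph{periodic} graph is the preimage of a finite graph embedded in the quotient by $\tau(x,y)=(x+c,\pm y)$, where $c$ is a positive integer. In this case we require $\gamma(\tau v)=\gamma(v)+c$, and isotopies must commute with $\tau$. Periodic instances describe the \emph{cyclic} problem and its versions on the M\"obius band, the torus and the Klein bottle. Indeed, a bounded embedding in the quotient lifts to a periodic one with integer labels.

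\begin{theorem}\label{thm:main}
A finite or periodic labeled graph embedded in $\R\times F$, connected or not, is isotopic to an $x$-bounded embedding if and only if it has no crossing pair and no trapped vertex.
\end{theorem}

The case of a connected finite graph in the plane is Fulek's theorem.

On a closed surface of negative Euler characteristic every height function has saddles, and saddles permit crossing pairs. The natural question is then how many saddles are needed. For a finite labeled graph on a closed surface, let $\sigma$ be the least number of saddles of a real Morse function $f$ for which the graph is $f$-bounded. Let $\rho$ be the largest $n\ge 0$ for which there are chains $P_1,Q_1,\dots,P_n,Q_n$ such that, for all $i\le j$, the pair $(P_i,Q_j)$ is admissible and $P_i\cdot Q_j=\delta_{ij}$. In particular, $\rho=0$ means that there is no crossing pair.

\begin{theorem}\label{thm:genus}
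For every graph with labels in $\{1,\dots,c\}$ that is cellularly embedded in a closed surface, orientable or not,
\[
\rho\le\sigma\le\lceil c/2\rceil\,\rho .
\]
For every $c\ge2$ there is an instance with $\rho=1$ and $\sigma=\lceil c/2\rceil$.
\end{theorem}

One would prefer an exact criterion for a given height function. The next theorem shows that, unless $\mathrm{NP}=\mathrm{coNP}$, a single saddle rules out any characterization by efficiently checkable obstructions.

\begin{theorem}\label{thm:hard}
Fix a closed surface and a height function $p$ on it with at least one saddle. Given finitely many walls and an embedded labeled graph, it is NP-hard to decide whether its isotopy class contains a $p$-bounded embedding. This holds even for connected graphs.
\end{theorem}

Finally, let $K$ be a finite simplicial complex with integer labels, PL embedded in $\R^d$. Let $K_{\le t}$ and $K_{>t}$ be the subcomplexes induced by the corresponding vertices. The embedding is \emph{bounded} if, for all $t\in\Z$, they lie to the left and to the right of the hyperplane $x=t+1/2$, respectively. It is \emph{unobstructed} if the following numbers vanish over $\Z$ and over every $\Z_m$: the intersection numbers of admissible pairs of chains of complementary dimensions, and the linking numbers of cycles of $K_{\le t}$ with cycles of $K_{>t}$. A nonzero linking number is the analogue of a trapped vertex.

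For $d\ge2\dim K+2\ge4$ all embeddings are isotopic, and a generic linear map with the vertices in their strips is a bounded one. The next theorem covers the remaining range.

\begin{theorem}\label{thm:dim}
\begin{enumerate}[(a)]
\item Let $\dim K=k\ge2$ and $d=2k+1$, and suppose that all the groups $H_{k-1}(K_{\le t};\Z)$ are torsion-free. Then an embedding is isotopic to a bounded one if and only if it is unobstructed.
\item For every $d\ge3$, some labeled complex of dimension $\lfloor d/2\rfloor$ has an unobstructed embedding in $\R^d$ that is not isotopic to a bounded one.
\end{enumerate}
\end{theorem}

Eliminating sources and sinks by edges drawn in faces comes from upward planarity~\cite{BDLM}. It was adapted to strips in~\cite{ADDF,Fc}, and we take from~\cite{Fc} the idea of removing a shortest monotone piece of a facial walk. We replace the matching used there by two independent greedy passes, whose common failure exhibits a crossing pair (Lemma~\ref{lem:bad}). Primal and dual spanning trees play a similar role in the simplification of functions on surfaces~\cite{BLW}.

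\section{Preliminaries}

\subsection{Notation}

\paragraph{Intersection numbers.}
If the boundary of each of two chains avoids the other chain, then $P\cdot Q$ is the parity of the number of crossings after a small generic perturbation. It is preserved by homotopies during which the ends of each curve avoid the other curve. It vanishes for closed curves in the plane or the sphere.

\paragraph{Two settings.}
Lemma~\ref{lem:function} and Sections~\ref{sec:norm}--\ref{sec:insert} treat two settings at once. In the \emph{finite setting}, $G$ is a finite graph on a closed surface. In the \emph{periodic setting}, $G$ is a periodic graph on the cylinder $\R\times\R/\Z$. There all constructions are $\tau$-invariant, and all choices and counts are made in the quotient, which is a torus or a Klein bottle.

\paragraph{Boundary walks.}
A \emph{boundary walk} follows a boundary component of a regular neighborhood of the graph. Consecutive edges of such a walk form a \emph{corner}. A boundary walk in the quotient \emph{winds} if its lifts are not closed. In the finite setting no walk winds.

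\paragraph{Directed graphs.}
A corner is a \emph{valley} if both its edges leave the vertex, and a \emph{peak} if both enter it. Valleys and peaks alternate along a boundary walk. A vertex is \emph{bimodal} if its incoming edges are consecutive in the rotation; this includes sources and sinks. A face is \emph{simple} if it is a disc whose boundary walk has exactly one valley.

\subsection{Necessary conditions}

\begin{observation}\label{obs:nec}
An $x$-bounded embedding in $\R\times F$ has no trapped vertex and no crossing pair.
\end{observation}
\begin{proof}
If $\gamma(v)<\gamma(C)$, then the horizontal ray from $v$ to the left avoids $C$. The other case is symmetric. For an admissible pair, pair up the ends of $P$ by arcs lying to the left of a wall that separates them from $Q$. Similarly, pair up the ends of $Q$ to the right of $P$. This gives closed curves in a planar surface without new crossings, so $P\cdot Q=0$.
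\end{proof}

\subsection{From orientations to height functions}

\begin{lemma}\label{lem:function}
Let $H$ be an acyclic directed graph whose labels do not decrease along edges (they may increase by more than one). Suppose that all faces are simple, and that every vertex is bimodal or has degree four with alternating directions. Then, after an isotopy, there is a Morse function $f$ that increases along the edges and places each vertex in its strip. Its extrema are the sources and sinks, and its saddles are the alternating vertices. In the periodic setting, $f\circ\tau=f+c$.
\end{lemma}
\begin{proof}
By a topological sort within each strip, choose values at the vertices that increase along all edges. Near each vertex use the local model of a regular point, an extremum or a saddle, with the edges ascending as directed. Extend $f$ without critical points along the edges. Each face is bounded by two ascending paths with common ends. Fill it with level arcs joining points of equal height on these paths.
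\end{proof}

\section{Characterization of isotopy classes}

\subsection{Normalization}\label{sec:norm}

Replace each non-flat edge by a path of three edges, of which only the middle one is non-flat. Split the vertices of degree more than three using flat edges, and attach a flat edge to each isolated vertex.

Define a finer labeling $\lambda$ by $\lambda=2\gamma+1$ at the lower ends of non-flat edges, and $\lambda=2\gamma$ elsewhere. Subdivide each flat edge whose ends have the same $\lambda$, and give the new vertex the other value in $\{2\gamma,2\gamma+1\}$. Now $\gamma=\lfloor\lambda/2\rfloor$, and $\lambda$ changes by exactly one along each edge. Direct the edges towards larger $\lambda$.

All vertices have degree at most three, so they are bimodal. A vertex with odd $\lambda$ and an outgoing edge has degree two, and its other edge is incoming. The symmetric statement holds for even $\lambda$. Hence
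\begin{equation}\label{eq:parity}
\text{$\lambda$ is even at valleys and odd at peaks.}
\end{equation}

The original graph is recovered by contracting a forest of flat edges. Contraction preserves admissibility, intersection numbers of admissible pairs, and trapped vertices. In a bounded embedding it can be carried out inside the strips. So it suffices to construct height functions, or obstructions, for the new graph. We call this graph $G$, and in the rest of this section ``label'' refers to $\lambda$.

\subsection{Folds}

For each boundary walk $W$ in the quotient, list its valleys and peaks in cyclic order. Labels are read along a lift of $W$. Repeat the following step until two entries remain if $W$ does not wind, and until none remain if it winds.

Choose a consecutive peak $M$ and valley $m$ in the list with $\lambda(M)-\lambda(m)$ smallest. Together with their neighbors in the lifted list they appear as $m',M,m,M'$, in one of the two directions. By minimality,
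\[
\lambda(m')\le\lambda(m)<\lambda(M)\le\lambda(M').
\]
Call this quadruple a \emph{fold} $e$. Put $a(e)=\lambda(m)$ and $b(e)=\lambda(M)$, and call $b(e)-a(e)$ the \emph{length} of $e$. Delete $M$ and $m$ from the list.

By induction, the labels on $W$ between two consecutive entries lie between the labels of these entries. In particular, the two survivors of a non-winding walk carry its smallest and largest label.

The \emph{lower chord} of $e$ joins $m'$ to $m$, and the \emph{upper chord} joins $M$ to $M'$. Draw them in a thin collar of $W$, parallel to the corresponding subwalks, with later folds farther from $W$. They have two properties.
\begin{enumerate}[(F1)]
\item The subwalk parallel to the lower chord has labels at most $b(e)$. The subwalk parallel to the upper chord has labels at least $a(e)$.
\item The two chords of a lifted fold cross once. The only other crossings involve the last fold $e$ of a winding walk: its lower chord also crosses the upper chord of a translate $e^-$ with $b(e^-)<b(e)$.
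\end{enumerate}
To see (F2), note that a chord passes only over deleted entries, and later chords do not end there. A fold overlaps its own translates only when the list has period two.

\subsection{Two greedy passes}

Number the folds in the quotient arbitrarily. Form an auxiliary multigraph $A$ whose nodes are the sources in the quotient and one extra node $\bot$. Each fold $e$ gives an edge joining the vertices of $m$ and $m'$, except that an end is moved to $\bot$ if its vertex is not a source or its label is less than $a(e)$.

The \emph{lower pass} scans the folds by increasing length, breaking ties by \emph{increasing} number. It accepts a fold if its edge closes no cycle in $A$ with the edges accepted before. Loops count as cycles.

The \emph{upper pass} is defined symmetrically, with sinks, upper chords and an extra node $\top$. It also scans by increasing length, but breaks ties by \emph{decreasing} number. A fold is \emph{bad} if both passes reject it.

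\begin{lemma}\label{lem:bad}
Every bad fold $e$ yields a crossing pair $(P_e,Q_e)$. In the finite setting, if $e\ne e'$ are bad folds with $a(e)\le a(e')$ and $b(e)\le b(e')$, then $(P_e,Q_{e'})$ is admissible. Moreover, $P_e\cdot Q_{e'}=0$ unless both inequalities are equalities and $e'$ has the smaller number.
\end{lemma}
\begin{proof}
Fix a lift of $e$, and write $a=a(e)$ and $b=b(e)$. The edge of $e$ lies on a cycle of $A$ whose other edges were scanned earlier. Their lower chords form a curve, which is cut open at $\bot$ if the cycle visits $\bot$. Lift this curve through the chosen lift of $e$.

Consecutive chords meet at sources of label $a$, so every fold $g$ on the curve has $a(g)=a$. Since $g$ is not longer than $e$, also $b(g)\le b$. If the cycle avoids $\bot$, then $\lambda$ is constant on the vertices of the curve, and the lift is closed. Otherwise, each end has label less than $a$, or has label $a$ and is not a source. In the latter case prolong the curve along an incoming edge. Call the result $P'_e$.

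Replace the chords of $P'_e$ by their parallel subwalks, and let $P_e$ be the resulting chain. Define $Q'_e$ and $Q_e$ symmetrically. By (F1),
\[
\lambda(\partial P_e)<a\le\lambda(Q_e),\qquad \lambda(P_e)\le b<\lambda(\partial Q_e).
\]

Now let $e'$ be as in the statement, or let $e'=e$. By~\eqref{eq:parity}, $a$ is even and $b$ is odd. The displayed inequalities therefore make $(P_e,Q_{e'})$ admissible for $\gamma$. The homotopy from $P'_e$ to $P_e$ meets $G$ only in edges with labels at most $b$, so it avoids the ends of $Q'_{e'}$. The symmetric statement holds too. Hence $P_e\cdot Q_{e'}=P'_e\cdot Q'_{e'}$.

The vertices of $P'_e$ have labels at most $a$, and those of $Q'_{e'}$ have labels at least $b>a$. So these curves meet only where the lower chord of some fold $g$ crosses the upper chord of some fold $g'$. As $b(g)\le b\le b(e')=b(g')$, property (F2) gives $g=g'$, and then $b=b(e')$. Since $g$ is not longer than $e'$, also $a=a(e')$. The three folds now have the same length. By the two tie-breaking rules, the number of $g$ is at most that of $e$ and at least that of $e'$.

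This proves the last claim. For $e'=e$ it shows that the only crossing is the one between the two chords of $e$.
\end{proof}

\subsection{Inserting the chords}\label{sec:insert}

In the periodic setting, assume that no fold is bad. We construct a directed graph $H\supset G$.

Insert the lower chord of each fold accepted by the lower pass. These folds form a spanning forest of $A$. Root the tree containing $\bot$ at $\bot$, root the other trees arbitrarily, and direct the chords away from the roots.

For each remaining fold accepted by the upper pass, insert its upper chord. Root the forest formed by these chords in the same way, and direct them towards the roots.

For each bad fold, insert both chords with a new vertex at their crossing. Give this vertex the label $a(e)+1/2$, and direct its four edges towards larger labels. They alternate.

\begin{lemma}\label{lem:H}
Labels do not decrease along the edges of $H$, the graph $H$ is acyclic, and the vertices of $G$ are bimodal in $H$. A non-winding boundary walk of $H$ has exactly one valley, and a winding one has none.
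\end{lemma}
\begin{proof}
The head of an accepted lower chord is a source of $G$ with label $a(e)$, and its tail has label at most $a(e)$. Upper chords are symmetric. So labels do not decrease. A directed cycle would have constant label, and by~\eqref{eq:parity} it would consist of chords of one kind. It would then give a directed closed walk in one of the two forests, which is impossible.

New ends of lower chords lie in valleys of $G$. They are all outgoing, except for at most one at each source. This and its mirror image preserve bimodality.

Let $W$ be a boundary walk of $G$ in the quotient, with $k$ valleys and $\beta$ bad folds. An old valley receives at most one head. So each tail placed in it adds one valley, and a head removes one. No valley arises in an old peak, since it receives at most one tail. Thus the walks that replace $W$ have $k+2\beta$ valleys in total.

Each fold cuts off one disc, or three if it is bad. If $W$ does not wind, it has $k-1$ folds, and we obtain $k+2\beta$ non-winding walks. If $W$ winds, it has $k$ folds and $\beta=0$, and we obtain $k$ non-winding walks and one winding walk. By acyclicity each non-winding walk has a valley, and this accounts for all valleys.
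\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Necessity is Observation~\ref{obs:nec}. Suppose that there is no crossing pair and no trapped vertex.

\paragraph{Reduction to the periodic cylinder.}
If $G$ is finite, replace it by the union of its translates, with $c$ so large that different translates have disjoint ranges of $x$ and of $\gamma$. If $F=\R$, close each vertical line by a point at infinity. Add the line $L$ formed by these points to $G$, as a path labeled by $x$. Neither operation creates a crossing pair or a trapped vertex.

We are now in the periodic setting. Normalize $G$. By Lemma~\ref{lem:bad} no fold is bad, so $H$ is defined.

If a finite subgraph separates a point from an end, then so does one of its cycles. By~\eqref{eq:parity}, the absence of trapped vertices therefore gives the following.
\begin{itemize}
\item[(T)] If a closed boundary walk $W$ of $G$ separates a vertex $v$ from the left end, then $\lambda(v)\ge\min\lambda(W)$. If it separates $v$ from the right end, then $\lambda(v)\le\max\lambda(W)$.
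\end{itemize}

\paragraph{Sources and sinks.}
Let $K$ be a finite component of $G$. Let $W$ bound the face of $K$ that contains the left end. By (T), the surviving valley of $W$ has the smallest label in $K$. Its vertex is therefore a source whose tree in $A$ avoids $\bot$. Choose it as the root of that tree. It is then a source of $H$. No chord passes over this valley, so it still lies on the face of its component that contains the left end. Choose a sink facing the right end in the same way.

Consider a component of $H$ in the quotient, with $n_0$ vertices, $n_1$ edges and $n_2$ non-winding boundary walks. Let $r$ be its total number of sources and sinks. Counting corners with Lemma~\ref{lem:H} gives $2n_1=2n_2+2(n_0-r)$. Hence
\[
r=n_0-n_1+n_2=\chi(\Sigma),
\]
where $\Sigma$ is a regular neighborhood of the component with the non-winding walks capped by discs.

If the lifts of the component are infinite, the change of label along closed walks is a nonzero class in $H^1(\Sigma;\Z)$. Then $\chi(\Sigma)\le0$, so $r=\chi(\Sigma)=0$. If the lifts are finite, then $r\le2$, and the chosen source and sink are the only ones.

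\paragraph{Making the faces simple.}
Call a finite component of $H$ a \emph{ring} if it separates the two ends, and an \emph{island} otherwise. An infinite component reaches both ends, so it cannot coexist with a ring. If all components are islands, then in the quotient they lie in disjoint discs. In that case add a directed cycle that avoids them and winds once, with increasing labels. It lifts to an infinite component.

We first set the islands aside, and add edges to the rest of $H$ until the following holds.
\begin{itemize}
\item[(S)] Every face is simple, and the labels of the islands inside it lie between the labels of its valley and its peak.
\end{itemize}
The discs cut off by chords contain no islands. The other disc faces already present satisfy (S) by Lemma~\ref{lem:H} and (T).

\emph{Case 1: there are rings.} The remaining faces are the annuli between consecutive rings. Let $B$ and $B'$ be the left and right boundary walk of such an annulus. By (T), $\min\lambda(B)\le\min\lambda(B')$ and $\max\lambda(B)\le\max\lambda(B')$. Add disjoint edges from the valley of $B$ to the valley of $B'$, and from the peak of $B$ to the peak of $B'$. This eliminates the source of the right ring and the sink of the left ring. It leaves two simple faces with range $[\min\lambda(B),\max\lambda(B')]$, and these satisfy (S) by (T).

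\emph{Case 2: there are infinite components.} Their non-winding boundary walks are contractible in the cylinder and bound disc faces. In the quotient, the other faces are not discs. Their Euler characteristics sum to zero, since the quotient surface and all the surfaces $\Sigma$ have characteristic zero. So they are annuli and M\"obius bands. Add the core of each M\"obius band, avoiding the islands, as a directed cycle with increasing labels.

Only annuli bounded by two parallel directed walks remain. Add a directed edge across each of them, avoiding the islands. This makes it a simple face. Inside thin collars of the boundary, wind the tail of the new edge backwards and its head forwards many times. In a fixed lift of the face the islands stay the same, while the label of the tail tends to $-\infty$ and that of the head to $+\infty$. So the edge eventually increases the label, and (S) holds.

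\paragraph{Islands.}
Now restore the islands, outermost first. Each lies in a simple face $D$, and its source and sink lie on its outer boundary. Add an edge from the valley of $D$ to the source, and an edge from the sink to the peak of $D$, avoiding the other islands. By (S), labels do not decrease along these edges. They split $D$ into two simple faces with the same range, so (S) persists.

No directed cycle has been created. The edges of Case~1 lead from a ring to the next one on the right. Those of Case~2 strictly increase the label. A directed cycle through a restored island could be rerouted along a side of $D$.

All vertices also remain bimodal. Indeed, each new edge end is a tail in a valley, a head in a peak, the first head at a source, the first tail at a sink, or lies between an incoming and an outgoing edge.

\paragraph{Conclusion.}
No source or sink is left. Lemma~\ref{lem:function} gives a function $f$ without critical points such that $f\circ\tau=f+c$ and $G$ is $f$-bounded. It is a proper submersion from the cylinder to $\R$, so its level sets are circles separating the ends.

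In the quotient, a wall of $f$ is therefore homotopic, and hence isotopic~\cite{Ep}, to a wall of $x$. Move it there. Then straighten the other walls inside the annulus obtained by cutting along it. If originally $F=\R$, first cut the quotient along $L$, which meets each wall once. The walls become parallel spanning arcs of an annulus or a M\"obius band, and they are straightened in the same way.

Lift the isotopy, and follow it by a horizontal translation that matches the numbering of the strips. This takes $G$ to an $x$-bounded embedding. \qed

\section{Surfaces of higher genus}

\subsection{The number of saddles}

In this section we prove Theorem~\ref{thm:genus}.

\paragraph{Upper bound.}
Normalize $G$ and construct $H$. Since $G$ is cellular, all faces of $H$ are simple by Lemma~\ref{lem:H}. By Lemma~\ref{lem:function}, $\sigma$ is at most the number of bad folds.

By~\eqref{eq:parity}, a fold has $a=2i$ and $b=2j+1$ with $1\le i\le j\le c$. Group the bad folds by the value of $\min(i,\,c+1-j)$, which lies in $\{1,\dots,\lceil c/2\rceil\}$. Within one group the pairs $(i,j)$ are totally ordered coordinatewise. List the group in this order, with ties in order of increasing number. By Lemma~\ref{lem:bad}, its pairs $(P_e,Q_e)$ form a sequence as in the definition of $\rho$. Hence each group has at most $\rho$ members.

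\paragraph{Lower bound.}
Let $G$ be $f$-bounded, and let $P_i,Q_i$, $1\le i\le n$, be as in the definition of $\rho$. Choose a Morse--Smale gradient for $f$. Let $D_z$ be the descending curve of the saddle $z$; its ends are minima. Perturb the chains into general position.

Let $P_i$ flow downwards. For $j\ge i$, its ends stay below $Q_j$, and it stays below the ends of $Q_j$. So $P_i\cdot Q_j$ does not change. Eventually $P_i$ lies in a thin neighborhood of the minima and the curves $D_z$, with its ends close to minima. We may take this neighborhood to avoid the ends of all $Q_j$. There $P_i$ is homologous, relative to small discs around the minima, to a sum $\sum_z\alpha_{iz}D_z$. Thus
\[
\sum_z\alpha_{iz}\,(D_z\cdot Q_j)=\delta_{ij}\qquad\text{for } i\le j .
\]
The left side, taken for all $i$ and $j$, is a triangular matrix of rank $n$. It factors through a space with one coordinate per saddle, so $f$ has at least $n$ saddles.

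\paragraph{Sharpness.}
Let $n=\lceil c/2\rceil$. In the projective plane, join vertices $s$ and $t$ with labels $1$ and $c$ by two monotone paths that form a noncontractible cycle. Replace one of the paths by $n$ parallel copies. This creates $n-1$ lunes, which we index by $m=2,\dots,n$.

In lune $m$ place a subdivided star with center of label $n$. Writing $m^*=c+1-m$, its arms in cyclic order are as follows.
\begin{itemize}
\item Arm $A$ ascends to $m^*$ and then descends to $m-1$.
\item Arm $B$ ascends to $m^*+1$.
\item Arm $C$ descends to $s$, where it is attached.
\item Arm $D$ descends to $m$ and then ascends to $m^*+1$.
\end{itemize}
The resulting graph is cellular.

We first show that $\rho=1$. Every nonzero cycle contains $s$ and $t$. So if one member of a crossing pair is a cycle, then both are homologically nontrivial cycles. Such pairs exist, and we say that they have \emph{type} $1$.

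Now let $(P,Q)$ be admissible with both boundaries nonempty. Then $Q$ avoids $s$ and $P$ avoids $t$. No leaf is common to both, and a common vertex of degree two has both its edges in common. Hence $P$ and $Q$ meet only at centers of stars.

Suppose that they cross at the center in lune $m$. The chain $P$ cannot use $B$, since it would have an end there. So $P$ uses $A$ and $C$, and $Q$ uses $B$ and $D$. Admissibility forces $P$ to pass the top of $A$, then $Q$ to contain all of $D$, and then $P$ to contain all of $A$. Therefore
\[
m-1\in\gamma(\partial P),\quad \min\gamma(Q)=m,\quad \max\gamma(P)=m^*,\quad m^*+1\in\gamma(\partial Q).
\]
In particular, they cross at no other center. We say that the pair has \emph{type} $m$.

Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be crossing pairs of types $m_1$ and $m_2$, with $(P_1,Q_2)$ admissible. Then $m_1\le m_2$ and $m_1^*\le m_2^*$, so the types agree. By the description above, $P_1\cdot Q_2=1$. Thus $\rho=1$.

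Finally, let the graph be $f$-bounded. The walls $m-1/2$ and $m^*+1/2$ each meet the boundary of lune $m$ twice. Suppose that each met the lune in a single arc. We could then close $A\cup C$ below the first wall and $B\cup D$ above the second, obtaining two closed curves in a disc that cross once. So the lune contains a closed component of one of these walls, and this circle encloses an extremum.

The component of $\{f<3/2\}$ containing $s$ and the component of $\{f>c-1/2\}$ containing $t$ lie outside all these circles. They contain two more extrema. Hence $f$ has at least $n+1$ extrema. Since the Euler characteristic is $1$, it has at least $n$ saddles. \qed

\subsection{A fixed height function with a saddle}

In this section we prove Theorem~\ref{thm:hard}. We reduce from rectilinear planar 3-SAT, which is NP-complete~\cite{Li,KR}. Its variables $w_1,\dots,w_n$ are consecutive disjoint segments of a horizontal line. Each clause involves at most three distinct variables, and is drawn above or below the line as a comb with one leg to each of them. The combs are disjoint. We insert unused variables so that no two used variables are consecutive.

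Assign the point $(2i,2i+1)$ to the literal $w_i$, and the point $(2i+1,2i)$ to $\neg w_i$. Two literals are then contradictory exactly when their points are incomparable coordinatewise. Satisfiability is encoded by two linear orders in a similar way for the common permutation problem~\cite{Dv}. Put $N=2n+3$.

\paragraph{Strands.}
The \emph{spiral} $(b,d)$ is the labeled path that ascends from $-N$ to $b$, descends to $-d$, and ascends to $N$. The next lemma is a form of the mountain climbing argument~\cite{GPY}.

\begin{lemma}\label{lem:strand}
Given at most three literals, we can construct a labeled path of length $O(N)$ from label $-N$ to label $N$ that has a label-preserving homomorphism to each of their spirals. Each of its interior local maxima has label $b$, and each interior local minimum has label $-d$, for the point $(b,d)$ of some given literal.
\end{lemma}
\begin{proof}
Consider the tuples of equally labeled vertices, one from each spiral. Join two tuples if they are adjacent in every coordinate. The unique tuples with labels $-N$ and $N$ have degree one, and all others have even degree. So a path joins these two. At an interior local maximum of this path, the tuple has two distinct lower neighbors, so one coordinate is at the top turn of its spiral. Local minima are symmetric.
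\end{proof}

We call this path the \emph{strand} of the given literals. If one of its spirals is drawn as a bounded arc, then the strand has a bounded embedding in a thin neighborhood of this arc, namely the graph of the homomorphism.

\paragraph{The frame.}
Put a vertex at each extremum of $p$, and surround it by a small level cycle. Fix walls that separate each extremum from its cycle.

Near a saddle choose coordinates in which $p=x^2-y^2$ up to a constant. Let $D$ be a small quadrilateral that avoids these walls and discs. Its corners $s,v,u,t$ lie on the negative $y$-axis, the negative $x$-axis, the positive $y$-axis and the positive $x$-axis, at heights $-2\varepsilon,\varepsilon,-\varepsilon,2\varepsilon$. Connect the extrema, their cycles and $\partial D$ by fixed piecewise monotone paths outside $D$.

Add $2N$ walls so that the saddle lies in strip $0$, and $s,v,u,t$ lie in the strips $-N,\,N-1,\,1-N,\,N$. Let $X$ be the star along the four half-axes with center at the saddle and leaves in the strips $\pm1$. Join its center to the side $st$ by a flat edge. Subdivide as needed, and label all vertices of this \emph{frame} by the strips that contain them.

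\paragraph{The tree.}
For each variable $w_i$, take one or more copies of the strand of $\{w_i,\neg w_i\}$. Picture all copies as vertical segments, in order of $i$. Join consecutive ones by flat edges, alternately at the top and at the bottom. The gaps between them are then alternately open downwards and upwards. Use enough copies to give each leg at $w_i$ a gap between two copies for $w_i$, open towards its clause. Choose these gaps in the order of the legs, with no two bounded by the same strand.

For each clause above the line, add the strand of its literals. Join its top end by a flat edge to the top end of a strand bounding the gap of its first leg. Treat the clauses below the line symmetrically. This gives a tree.

Each clause strand can be placed in the gap of any of its legs, with the flat edge following the comb. All such choices give embeddings of the tree with the same rotations. Attach the free end of the last variable strand to $s$ or $t$ by a flat edge, and embed the tree with these rotations in the face of the frame inside $D$. We orient the picture so that strands are ordered from $X$ outwards. This face is a disc, so the isotopy class is determined. The graph is connected and has polynomial size.

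\paragraph{From an assignment to an embedding.}
Draw a spiral as a polygonal line with one vertex on each half-axis, in the order $s,v,u,t$. Spirals whose points form a coordinatewise nondecreasing sequence can be drawn in this way, nested and disjoint, between $X$ and $\partial D$.

Given a satisfying assignment, put each clause strand into the gap of a true literal. Draw all strands located at $w_i$ along parallel copies of the spiral of the true literal of $w_i$. Add the flat edges inside the strips $\pm N$ as in the picture above. The result is a bounded embedding in the given isotopy class.

\paragraph{From an embedding to an assignment.}
Suppose that the graph is $f$-bounded, where $f=p\circ h$ for a homeomorphism $h$. Each small cycle bounds a disc containing a vertex from another strip, so this disc contains an extremum of $f$. This accounts for all extrema, and $D$ contains none.

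Regard $f$ as a real function on $D$. The walls have no closed components in $D$, and every component of a sublevel or superlevel set meets $\partial D$. In particular, the walls $\pm(N-1/2)$ are single arcs that cut off $t$ and $s$. They leave a rectangle, which the strands traverse as disjoint arcs. Order the strands from the \emph{inner} side, which lies on $st$, to the \emph{outer} side, which contains $v$ and $u$. The star $X$ is on the inner side of every strand.

The two upper leaves of $X$ lie in different components of $\{f>1/2\}$. Otherwise, a closed curve in $\{f>-1/2\}$ through the center would enclose a lower leaf, and hence a minimum. The set $\{f>1/2\}$ meets $\partial D$ in two arcs, so it has exactly two components. Thus the component $U$ containing $v$ contains a leaf of $X$ and does not contain $t$.

Let $Y$ be a strand, and let $q\in U$ be a vertex of label $k$ on its inner side. The component of $\{f>k-1/2\}$ containing $q$ lies in $U$ and meets $\partial D$, necessarily on the outer side. So $Y$ has a vertex in $U$ of label at least $k$.

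It follows that the largest label $b(Y)$ on $Y\cap U$ is defined, and does not decrease from inner to outer strands. It is the label of an interior local maximum of $Y$. Using $u$, define a local minimum $-d(Y)$ symmetrically. The points $(b(Y),d(Y))$ are pairwise comparable.

By Lemma~\ref{lem:strand}, the strands of $w_i$ have their points in $\{2i,2i+1\}^2$. Each coordinate of the point of a clause strand comes from one of its literals. If these literals were different, the point would be incomparable with that of an unused variable lying between their variables. So the point of each clause strand is the point of one of its literals. The literals selected in this way are not contradictory, and the formula is satisfiable. \qed

\section{Beyond surfaces}

In this section we prove Theorem~\ref{thm:dim}. We use the following classical result~\cite{Wu,We}; see also~\cite[Section~3]{Me}. Take a generic homotopy between two PL embeddings of a $k$-complex in $\R^{2k+1}$. Let $\theta(\alpha\times\beta)$ be the signed number of times the disjoint $k$-simplices $\alpha$ and $\beta$ pass through each other. This is an equivariant cochain on the simplicial deleted product. For $k\ge2$, the embeddings are isotopic if and only if $\theta$ is the coboundary of an equivariant cochain. A related deleted product criterion for approximability by embeddings is given in~\cite{RS}.

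\begin{proof}[Proof of Theorem~\ref{thm:dim}(a)]
There are no chains of complementary dimensions, and cycles separated by a hyperplane are unlinked. This gives necessity.

Conversely, let $\theta$ compare the given embedding with a generic linear bounded embedding $g$. Let $U$ be the subcomplex of the deleted product formed by the cells $\alpha\times\beta$ with $\gamma(\alpha)<\gamma(\beta)$. We claim that $\theta|_U$ is a coboundary. Since it has top degree, it suffices to show that it vanishes on every $2k$-cycle $\zeta$ of $U$ modulo every $m$.

The groups of integral $k$-cycles of the complexes $K_{\le t}$ are nested direct summands of $C_k(K;\Z)$. Choose a basis $\{z_i\}$ of $C_k(K;\Z)$ that contains a basis of each of them. Write
\[
\zeta=\sum_\beta c_\beta\times\beta=\sum_i z_i\times y_i .
\]
Since $\partial\zeta=0$, all the chains $c_\beta$ and $y_i$ are cycles modulo $m$. The cycle $c_\beta$ lies in $K_{\le t}$ for $t=\min\gamma(\beta)-1$. By torsion-freeness and universal coefficients, it is the reduction of an integral cycle of $K_{\le t}$.

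Hence $\beta$ occurs in $y_i$ only if $z_i$ is a cycle with $\gamma(z_i)<\gamma(\beta)$. So each nonzero term $z_i\times y_i$ is a product of cycles with $\gamma(z_i)<\gamma(y_i)$. The value of $\theta$ on it is, up to sign, their linking number in the given embedding, which is zero. This proves the claim.

The complex $U$ is disjoint from its image under the exchange of factors. So after subtracting an equivariant coboundary, we may assume that $\theta$ vanishes on both. For every pair $\alpha,\beta$ in its support, the interiors of $g(\alpha)$ and $g(\beta)$ then meet a common open strip. A finger move of $\alpha$ around $\beta$ inside this strip keeps $g$ bounded. It changes $\theta$ by $\pm1$, with the sign of our choice, on this pair only. Finitely many such moves give a bounded embedding isotopic to the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(b)]
For $d=3,4$, take a trivial link of two $(d-2)$-spheres, with label $1$. Add a circle with label $2$ that represents the commutator of their meridians.

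For $d=2k\ge6$, take an unknotted $k$-sphere with label $1$. Its complement in $S^d$ is $S^{k-1}\times\R^{k+1}$. Add, with label $2$, the sphere $\{(\eta(y),y):y\in S^k\}$, where $\eta\colon S^k\to S^{k-1}$ is an essential PL map.

In both cases all the linking numbers in question vanish. No simplex has two labels, so the intersection number of an admissible pair is a sum of intersection numbers of cycles, and is zero. The part with label $2$ is not null-homotopic in the complement of the part with label $1$. In a bounded embedding it would be, as it would lie in a half-space avoiding that part.

For $d=2k+1\ge5$, attach two $k$-cells $\alpha$ and $\beta$ to $S^{k-1}$ by maps of degrees $2$ and $1$. Triangulate the resulting space $M$ so that $\beta$ is a cone with apex $o$. Over $\Z$ and over $\Z_m$, its $k$-cycles are the multiples of $z=\alpha-2\beta$. Let $M'$ be a second copy, with apex $o'$ and cycle $z'$. Give $o$ and $o'$ the label $2$, the other vertices of $M$ the label $1$, and the other vertices of $M'$ the label $3$. Starting from separated copies, two finger moves of $\alpha$ around $\alpha'$ give an embedding with $\operatorname{lk}(z,z')=2$.

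The $k$-cycles of $K_{\le1}$ are the cycles $rz$ with $2r=0$, so they have linking number zero with all multiples of $z'$. The same argument applies to $K_{>2}$ and $z$. Thus the embedding is unobstructed.

In a bounded embedding, compute $\operatorname{lk}(z,z')$ by moving $M$ far to the left. Only simplices of $\beta$ and of $\beta'$ can pass through each other, and both have coefficient $\pm2$. So the linking number is divisible by $4$, and cannot equal $2$.
\end{proof}

\section{Open problems}

The example showing that Theorem~\ref{thm:genus} is sharp separates its crossing pairs by monotone cycles. Is there an efficiently computable invariant that takes such separation into account and approximates $\sigma$ within a constant factor?

The reduction for Theorem~\ref{thm:hard} uses a growing number of walls. We do not know the complexity of the problem for an arbitrary fixed height function when the walls are fixed as well.

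\end{document}
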